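\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\bbR}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Hit}{\mathrm{Hit}_n(S)}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\dG}{\partial\Gamma}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\title[Bouquet Coupling Metrics are Discrete]{Bouquet Coupling Metrics on Hitchin Components are Discrete}
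\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nolte defined metrics on the Hitchin components $\Hit$, $n>3$, from the H\"older exponents of equivariant maps between torus bouquets. His main theorem states that their symmetrizations are complete. We give a short proof: the distance between distinct points is finite and at least $\log 2$, so every Cauchy sequence is eventually constant. We also reprove his upper and lower bounds for these metrics. About Hitchin representations we use only the basic properties of their eigenvalues and limit curves.
\end{abstract}

\maketitle
\stepcounter{section}

Let $\Gamma$ be the fundamental group of a closed oriented hyperbolic surface $S$, and fix $n>3$. View $\RP^{n-1}$ as the real polynomials of degree less than $n$, up to scale. A Fuchsian representation of $\Gamma$ acts on this space by moving roots, and it preserves the torus of polynomials $(X-x)^{n-2}(X-y)$. The boundary homeomorphism $\phi$ between two Fuchsian representations, applied to $x$ and $y$, conjugates their actions on the torus.

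This torus is folded along the curve $x=y$. Indeed, $(X-x)^{n-2}(X-y)$ is within $O(|x-y|^2)$ of $(X-w)^{n-1}$, where $w$ is the mean of its roots. So if the conjugacy is $\alpha$-H\"older, then $\phi$ locally respects this mean up to an error $O(|x-y|^{2\alpha})$. For $\alpha>1/2$ this is a smoothness condition on $\phi$, and one expects it to hold only for conjugate representations.

We confirm this expectation for all Hitchin representations. The result is a short proof of the main theorem of Nolte's paper \cite{Nolte}.

\subsection{Main Results}
A representation $\Gamma\to\PSL_n(\bbR)$ is \textit{Hitchin} if it can be deformed to one of the actions on polynomials above. The Hitchin component $\Hit$ is the space of these representations up to conjugation in $\PGL_n(\bbR)$.

Nolte attaches to each Hitchin representation $\rho$ an invariant union of tori $\mathcal B_\rho\subset\RP^{n-1}$. The H\"older exponents of the natural maps between these sets define a distance function $D_B$ on $\Hit$, and their bi-H\"older exponents define its symmetrization $D_B^*$. We recall the definitions in \S\ref{ss-definitions}. Our new result is:

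\begin{theoremA}[Gap]
If $n>3$ and $\rho_a,\rho_b\in\Hit$ are distinct, then
\[\log 2\le D_B(\rho_a,\rho_b)<\infty.\]
\end{theoremA}

The main theorem of \cite{Nolte} is an immediate consequence:

\begin{theoremB}[{\cite[Theorem B]{Nolte}}]
For every $n>3$, the pair $(\Hit,D_B^*)$ is a complete metric space.
\end{theoremB}

\subsection{Bouquet Coupling}\label{ss-definitions}
The definitions in this subsection are Nolte's. Take one copy of $\dG\times\dG$ for each $k=2,\dots,\lfloor n/2\rfloor$, and write its points as $(x,y)_k$. We call $x$ and $y$ the \textit{coordinates} of such a point. Identifying the diagonals of all the copies gives a compact $\Gamma$-space $B_n$. If $\rho$ is Hitchin and $\xi=(\xi^1,\dots,\xi^{n-1})$ is its limit curve of full flags, define an equivariant map $\Phi_\rho:B_n\to\RP^{n-1}$ by
\[
\Phi_\rho(x,y)_k=\xi^k(x)\cap\xi^{n+1-k}(y)\quad(x\ne y),\qquad \Phi_\rho(x,x)_k=\xi^1(x).
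\]
It is an embedding (Lemma \ref{lem-features}), and its image is the \textit{torus bouquet} $\mathcal B_\rho$. Throughout, a subscript $c\in\{a,b\}$ stands for $\rho_c$.

\begin{definition}
The {\rm coupling map} is $\Phi_{ab}=\Phi_a\circ\Phi_b^{-1}:\mathcal B_b\to\mathcal B_a$. Put
\begin{align*}
D_B(\rho_a,\rho_b)&=-\log\sup\{\alpha\mid \Phi_{ab}\text{ is $\alpha$-H\"older}\},\\
D_B^*(\rho_a,\rho_b)&=-\log\sup\{\alpha\mid \Phi_{ab}\text{ and }\Phi_{ab}^{-1}\text{ are $\alpha$-H\"older}\}.
\end{align*}
\end{definition}

Projective transformations are bilipschitz, so these numbers depend only on conjugacy classes.

Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\rho(\gamma)$ in order of decreasing modulus. The \textit{simple root lengths} of $\gamma$ are $\ell^k_\rho(\gamma)=\log|\lambda_k/\lambda_{k+1}|$, and its \textit{Hilbert length} is $\ell^{\rm H}_\rho(\gamma)=\log|\lambda_1/\lambda_n|$. The simple root stretch distances of \cite{CDPW} are $d^k_{\rm Th}(\rho_a,\rho_b)=\log\sup_{\gamma\ne e}\ell_b^k(\gamma)/\ell_a^k(\gamma)$. We also reprove the estimates on which \cite{Nolte} bases Theorem B.

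\begin{theoremC}[{\cite[Theorem C]{Nolte}}]
Let $n>3$. Then $D_B$ is an asymmetric metric on $\Hit$, and
\[
\max_{1\le k<n}d^k_{\rm Th}(\rho_a,\rho_b)\le D_B(\rho_a,\rho_b)\le
\max\left(\max_{1\le k<n}d^k_{\rm Th}(\rho_a,\rho_b),\ \log\sup_{\gamma\ne e}\frac{\ell_b^{\rm H}(\gamma)}{\ell_a^1(\gamma)}\right).
\]
Moreover, if $U$ denotes the right-hand side, then $\Phi_{ab}$ is $e^{-U}$-H\"older.
\end{theoremC}

\begin{remarks}\leavevmode
\begin{enumerate}
\item The deduction of Theorem B in \cite[\S4.3]{Nolte} uses the assertion that $D_B$ induces the standard topology on $\Hit$. This does not follow from Theorem C, whose upper bound is positive even when $\rho_a=\rho_b$, and Theorem A shows that it is false. So our proof also closes a gap in the original one.

\item Theorem D of \cite{Nolte} states that forward balls $\{\rho\mid D_B(\rho_0,\rho)\le R\}$ are compact. On such a ball, Theorem C gives $\ell^{\rm H}_\rho\le e^R\ell^{\rm H}_{\rho_0}$. The Hilbert lengths of a suitable finite set of curves define a proper map on $\Hit$ \cite[Corollary 1.4]{LZ}. So, as in \cite{Nolte}, forward balls are relatively compact in the standard topology. The argument given there that they are closed rests on the assertion in (1). We neither use nor claim closedness.
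\end{enumerate}
\end{remarks}

\subsection{Related Work}
The only earlier treatment of Theorems B and C that we know is \cite{Nolte}. There the upper bound on $D_B$ is proved using quantitative proximality \cite{AMS}, a $C^1$ structure on the tori away from the diagonal, and Tsouvalas' computation of H\"older exponents between limit curves \cite{Tsouvalas}. Separation of points comes from Carvajales-Dai-Pozzetti-Wienhard \cite{CDPW}, and so from thermodynamic formalism and the entropy theorem of Potrie-Sambarino \cite{PS}. The argument for completeness uses the collar lemma of Lee-Zhang \cite{LZ}. Our proofs of Theorems A--C need none of these tools.

Several ideas are kept from \cite{Nolte}. Lemma \ref{lem-features} is essentially Nolte's. Proposition \ref{prop-lower} is his iteration argument, which goes back to Sorvali \cite{Sorvali}. In Proposition \ref{prop-upper}, the division into two cases and the estimate by the extreme entries of a diagonal matrix are also his. Our Zoom Lemma is a form of the standard cocompactness argument used in \cite{Nolte} and \cite{Tsouvalas}. Our Secant Lemma is a variant of estimates for limit curves in \cite{PSW}, \cite{Tsouvalas} and \cite{ZZ}. We prove all of these statements below.

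The new ingredient is a rigidity statement, Proposition \ref{prop-rigidity}. Its proof adapts three familiar principles. A sufficiently H\"older conjugacy between contractions respects their fast directions (compare \cite[\S5]{RH}). Holonomies carry differentiability from one point to another (see e.g.\ \cite{GS}). Rescaling at a point of differentiability makes a conjugacy linear, as in standard proofs of Mostow rigidity. The last step of the proof is akin to Labourie's recovery of a representation from its cross ratio \cite{LabCross}.

\subsection{Outline}
In \S\ref{s-lengths} we express small distances on limit curves by simple root lengths. In \S\ref{s-bouquets} we show that a sufficiently regular coupling map forces two representations to be conjugate. In \S\ref{s-coupling} we bound $D_B$ on both sides and deduce the theorems.

\section{Simple Root Lengths}\label{s-lengths}

\subsection{Notations and Reminders}
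The hyperbolic structure on $S$ makes $\Gamma$ a cocompact subgroup of $\PSL_2(\bbR)$, with $\dG=\RP^1$. The attracting and repelling fixed points of $\gamma\neq e$ are $\gamma^+$ and $\gamma^-$. We write $\delta$ for a Riemannian distance on $\RP^{n-1}$ or on a Grassmannian. The notation $F\lesssim G$ means $F\le CG$ for a constant $C$, and $F\asymp G$ means $F\lesssim G\lesssim F$. Estimates along sequences are meant for large indices.

The following is all that we use about Hitchin representations. We set $\xi^0=\{0\}$ and $\xi^n=\bbR^n$.

\begin{fact}[Labourie, Guichard]
A Hitchin representation $\rho$ has a continuous equivariant limit curve $\xi$, from $\dG$ to the full flags of $\bbR^n$, with the following properties.
\begin{enumerate}[label={\rm(F\arabic*)}]
\item For $\gamma\ne e$, the eigenvalues of $\rho(\gamma)$ are real with distinct moduli, and the eigenline of $\lambda_k$ is $\xi^k(\gamma^+)\cap\xi^{n+1-k}(\gamma^-)$. Also $\ell_\rho^k(\gamma)\asymp|\gamma|$, where $|\gamma|$ is the least word length of a conjugate of $\gamma$.
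\item If $x_1,\dots,x_j$ are distinct and $k=k_1+\dots+k_j\le n$, then $\sum_i\xi^{k_i}(x_i)$ has dimension $k$. It tends to $\xi^k(x)$ as all the $x_i$ tend to $x$.
\item Under the same hypotheses, $\bigcap_i\xi^{n-k_i}(x_i)$ has codimension $k$. It tends to $\xi^{n-k}(x)$ as all the $x_i$ tend to $x$.
\item If $u,u',z$ are distinct and $1\le k<n$, then the following sum is direct:
\[\big(\xi^k(u)\cap\xi^{n+1-k}(z)\big)+\big(\xi^k(u')\cap\xi^{n+1-k}(z)\big)+\xi^{n-1-k}(z).\]
\end{enumerate}
\end{fact}

Properties (F1), (F2) and (F4) come from \cite[Theorems 1.4, 1.5 and 4.1]{Lab}, where (F4) is called Property (H). For the comparison of lengths see also \cite[Lemma 3.4]{BCLS}. Property (F3) is Guichard's duality theorem \cite{Guichard}.

Let $x\ne z$. Call a basis $e_1,\dots,e_n$ \textit{adapted to $(x,z)$} if $e_k\in\xi^k(x)\cap\xi^{n+1-k}(z)$ for all $k$. Such bases exist by (F2), and locally they can be chosen continuously in $(x,z)$. For $u\ne z$, the space $\xi^k(u)$ is the graph of a linear map
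\[
M^k(u):\ \xi^k(x)=\langle e_1,\dots,e_k\rangle\longrightarrow\langle e_{k+1},\dots,e_n\rangle=\xi^{n-k}(z),
\]
and $M^k(x)=0$. We regard $M^k(u)$ as a matrix with entries $M^k(u)_{ij}$, where $j\le k<i$. Its \textit{corner} is the entry $(i,j)=(k+1,k)$. The vector $e_k+M^k(u)e_k$ spans $\xi^k(u)\cap\xi^{n+1-k}(z)$, so (F4) says that
\begin{equation}\label{eq-corner}
\text{the corner of $M^k(u)$ is an injective function of $u\in\dG-\{z\}$.}
\end{equation}
If $(x,z)=(\gamma^+,\gamma^-)$, then the basis diagonalizes $\rho(\gamma)$, and
\begin{equation}\label{eq-scale}
M^k(\gamma u)_{ij}=(\lambda_i/\lambda_j)\,M^k(u)_{ij}.
\end{equation}

\subsection{Zooming}
The next lemma enlarges small subsets of $\dG$ by elements whose fixed points stay apart. It takes the place of quantitative proximality, and it involves no Hitchin representation.

\begin{lemma}[Zoom]\label{lem-zoom}
Let $Y_m\subset\dG$ be finite sets, each with at least two elements, that shrink to a point $x$. After passing to a subsequence, there are $\gamma_m\in\Gamma-\{e\}$ and $z\ne x$ so that:
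\begin{enumerate}
\item $\gamma_m^+\to x$ and $\gamma_m^-\to z$,
\item the sets $\gamma_m^{-1}Y_m$ stay in a compact subset of $\dG-\{z\}$, and their diameters are bounded away from zero.
\end{enumerate}
\end{lemma}

We call $(\gamma_m)$ a \textit{zoom} on $(Y_m)$.

\begin{proof}
Choose the coordinate on $\dG=\bbR\cup\{\infty\}$ so that $x=0$. Let $A_m$ be the increasing affine map taking $[0,1]$ onto the convex hull of $Y_m$. By cocompactness, along a subsequence $A_m=\gamma_mg_m$ with $\gamma_m\in\Gamma$ and $g_m\to g$ in $\PSL_2(\bbR)$. Put $z=g(\infty)$. Replacing $(\gamma_m,g_m)$ by $(\gamma_m\eta^{-1},\eta g_m)$ for a fixed $\eta\in\Gamma$, we may assume $z\ne x$.

The set $\gamma_m^{-1}Y_m$ lies in $g_m[0,1]$ and contains $g_m(0)$ and $g_m(1)$. This gives (2). Next, $A_m\to0$ uniformly on bounded sets, so $\gamma_m=A_mg_m^{-1}\to x$ uniformly on compact subsets of $\dG-\{z\}$. Given disjoint small arcs about $x$ and $z$, the element $\gamma_m$ therefore eventually maps the complement of the second into the first. This gives (1).
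\end{proof}

By (1) and (F1), for every Hitchin representation $\rho$ the elements $\rho(\gamma_m)$ have eigenbases converging to a basis adapted to $(x,z)$. We call these the \textit{zoom bases}. Since they converge, distances computed in them are uniformly comparable to $\delta$.

\subsection{Secants}
One zoom measures all limit curves of all Hitchin representations at once.

\begin{lemma}[Secant]\label{lem-secant}
Let $x_m\ne x_m'$ both tend to $x$, and let $(\gamma_m)$ be a zoom on the sets $\{x_m,x_m'\}$. For every Hitchin representation $\rho$ and $1\le k<n$:
\begin{enumerate}
\item $\delta(\xi^k(x_m),\xi^k(x_m'))\asymp e^{-\ell^k_\rho(\gamma_m)}$.
\item If $P_m\subset\xi^k(x_m)$ and $Q_m\subset\xi^k(x_m')$ are lines, and $P_m$ converges to a line not contained in $\xi^{k-1}(x)$, then $\delta(P_m,Q_m)\gtrsim e^{-\ell^k_\rho(\gamma_m)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $M_m$ for $M^k$ in the $m$-th zoom basis. By Lemma \ref{lem-zoom}(2), \eqref{eq-corner} and compactness, the matrices $M_m(\gamma_m^{-1}x_m)-M_m(\gamma_m^{-1}x_m')$ are bounded, and their corners are bounded away from zero. So by \eqref{eq-scale}, the corner $c_m$ of
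\[\Delta_m=M_m(x_m)-M_m(x_m')\]
satisfies $|c_m|\asymp e^{-\ell_\rho^k(\gamma_m)}$. Both terms of $\Delta_m$ tend to zero, so $\ell^k_\rho(\gamma_m)\to\infty$. This holds for every $k$, so \eqref{eq-scale} shows that all other entries of $\Delta_m$ are $o(|c_m|)$. That is,
\begin{equation}\label{eq-secant}
\Delta_m=c_m\,(E+o(1)),
\end{equation}
where $E$ has corner $1$ and all other entries $0$. This proves (1).

For (2), let $w_m+M_m(x_m)w_m$ span $P_m$, with $\|w_m\|=1$. By hypothesis the $k$-th entry of $w_m$ is bounded away from zero, so $\|\Delta_mw_m\|\asymp|c_m|$. The linear map $(w,w')\mapsto w'-M_m(x_m')w$ on $\bbR^k\oplus\bbR^{n-k}$ has bounded norm. It vanishes on $Q_m$ and sends the vector spanning $P_m$ to $\Delta_mw_m$. Hence $\delta(P_m,Q_m)\gtrsim|c_m|$.
\end{proof}

The curves $\xi^k$ are known to have $C^1$ images \cite{PSW}. We need less, and it can be read off from \eqref{eq-secant}.

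\begin{corollary}\label{cor-length}
Each curve $\xi^k$ has finite length.
\end{corollary}

\begin{proof}
By \eqref{eq-secant}, the direction of the secant through $\xi^k(x_m)$ and $\xi^k(x_m')$ tends to a line in the tangent space $\mathrm{Hom}(\xi^k(x),\bbR^n/\xi^k(x))$ of the Grassmannian. This line consists of the maps that vanish on $\xi^{k-1}(x)$ and take values in $\xi^{k+1}(x)/\xi^k(x)$. It depends only on $x$, so the convergence holds without passing to subsequences. In a chart, orthogonal projection to this line is therefore bilipschitz on a small arc of the curve about $\xi^k(x)$. As $\xi^k$ is injective by (F2), this arc has finite length. Finitely many such arcs cover the curve.
\end{proof}

\section{Bouquets}\label{s-bouquets}

\subsection{First Features}
Let $L_\rho(x)\subset\RP^{n-1}$ be the projective line given by $\xi^2(x)$.

\begin{lemma}\label{lem-features}
Let $\rho$ be Hitchin.
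\begin{enumerate}
\item $\Phi_\rho(p)$ lies in $\xi^{n-1}(z)$ if and only if $z$ is a coordinate of $p$.
\item $\Phi_\rho$ is a homeomorphism from $B_n$ onto $\mathcal B_\rho$.
\item For each $x$, the map $y\mapsto\Phi_\rho(x,y)_2$ is a homeomorphism from $\dG$ onto $L_\rho(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (1) and the continuity of $\Phi_\rho$ follow from (F3). By (1), the line $P=\Phi_\rho(x,y)_k$ determines the set $\{x,y\}$. If $x\ne y$, then by (F2) the smallest members of the flags $\xi(x)$ and $\xi(y)$ that contain $P$ have dimensions $k$ and $n+1-k$. As $k<n+1-k$, the line $P$ determines $x$, $y$ and $k$. So $\Phi_\rho$ is injective, which gives (2). Claim (3) follows because a continuous injection between circles is onto.
\end{proof}

\subsection{Rigidity}
The following proposition is the source of the gap in Theorem A. It uses only the torus swept out by the lines $L_\rho(x)$.

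\begin{proposition}[Rigidity]\label{prop-rigidity}
Suppose that $\Phi_{ab}$ is $\alpha$-H\"older and that some $\gamma\ne e$ satisfies
\[\alpha\big(\ell_b^1(\gamma)+\ell_b^2(\gamma)\big)>\ell_a^1(\gamma).\]
Then $\rho_a$ and $\rho_b$ are conjugate in $\PGL_n(\bbR)$.
\end{proposition}

\begin{proof}
Put $z=\gamma^-$. Conjugate each representation so that the standard basis is adapted to $(\gamma^+,z)$. Then $\xi_c^{n-1}(z)=\{X_1=0\}$ and $\xi_c^{n-2}(z)=\{X_1=X_2=0\}$ for $c\in\{a,b\}$. Let $f=X_2/X_1$. For $x\ne z$, property (F2) shows that $f$ restricts to a projective isomorphism
\[f_{c,x}:L_c(x)\to\bbR\cup\{\infty\},\]
which takes $\Phi_c(x,z)_2$ to $\infty$. So by Lemma \ref{lem-features}(3), $h_x=f_{a,x}\circ\Phi_{ab}\circ f_{b,x}^{-1}$ is a homeomorphism of $\bbR\cup\{\infty\}$ that fixes $\infty$. We proceed in four steps.

\medskip\noindent
(1) \textit{The map $h_x$ does not depend on $x$.} Let $t\in\bbR$ and $x,x'\ne z$. Put $P=f_{b,x}^{-1}(t)$ and $Q=f_{b,x'}^{-1}(t)$. These points and their images under $\Phi_{ab}$ lie in the affine chart $X_1=1$, where $\rho_c(\gamma)$ multiplies $X_j$ by $\lambda_j/\lambda_1$. The points $P$ and $Q$ differ only in the entries $X_j$ with $j\ge3$. So as $m\to\infty$,
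\begin{align*}
e^{-m\ell^1_a(\gamma)}\,|h_x(t)-h_{x'}(t)|
&\lesssim\delta\big(\rho_a(\gamma^m)\Phi_{ab}P,\ \rho_a(\gamma^m)\Phi_{ab}Q\big)\\
&\lesssim\delta\big(\rho_b(\gamma^m)P,\ \rho_b(\gamma^m)Q\big)^\alpha
\lesssim e^{-m\alpha(\ell^1_b(\gamma)+\ell^2_b(\gamma))}.
\end{align*}
The hypothesis on $\gamma$ forces $h_x(t)=h_{x'}(t)$. Call the common map $h$. Let $\mu_c$ be the ratio $\lambda_2/\lambda_1$ for $\rho_c(\gamma)$, so that $0<|\mu_c|<1$. Equivariance of $\Phi_{ab}$ gives
\begin{equation}\label{eq-h}
h(\mu_bt)=\mu_ah(t).
\end{equation}

\medskip\noindent
(2) \textit{A formula for $f$ on the torus.} By \eqref{eq-corner} with $k=1$, the parameter $t=f(\xi_c^1(x))$ identifies $\dG-\{z\}$ with an open interval. Let $v_c(t)=(1,t,\dots)$ span $\xi^1_c(x)$. A difference quotient of $v_c$ is a vector of the form $(0,1,\dots)$ in $\xi_c^1(x)+\xi_c^1(x')$. So by (F2), $v_c$ is differentiable and $v_c'(t)$ is the unique vector of this form in $\xi^2_c(x)$.

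Let $y\notin\{x,z\}$, let $\theta$ be a linear form with kernel $\xi_c^{n-1}(y)$, and put $u=\theta\circ v_c$. Then $u(t)\neq0$. By Lemma \ref{lem-features}(1), the line $\Phi_c(x,y)_2$ is spanned by $v_c(t)+sv_c'(t)$ for some $s\in\bbR$. Here $f(\Phi_c(x,y)_2)=t+s$ and $u(t)+su'(t)=0$. Hence
\begin{equation}\label{eq-log}
\frac{u'(t)}{u(t)}=\frac1{t-f(\Phi_c(x,y)_2)}.
\end{equation}

It follows that $x\mapsto f(\Phi_c(x,y)_2)$ is not constant on any arc of $\dG-\{y,z\}$. Indeed, if it had the constant value $r$, then \eqref{eq-log} would give $u(t)=C(t-r)$ on that arc. Every arc of $\xi_c^1$ spans $\bbR^n$, so $\theta=C(X_2-rX_1)$. Then $\xi_c^{n-1}(y)$ would contain $\xi_c^{n-2}(z)$, contrary to (F2).

\medskip\noindent
(3) \textit{The map $h$ is linear.} Choose $\eta\in\Gamma$ with $y=\eta z\ne z$. For $x\notin\{y,z\}$, consider the M\"obius transformations
\[g_{c,x}=f_{c,x}\circ\rho_c(\eta)\circ f_{c,\eta^{-1}x}^{-1}.\]
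Equivariance and step (1) give
\[h=g_{a,x}^{-1}\circ h\circ g_{b,x},\qquad g_{c,x}(\infty)=f(\Phi_c(x,y)_2).\]
By step (2), the values $g_{b,x}(\infty)$ cover an interval as $x$ varies. The monotone function $h$ is differentiable almost everywhere, and so at one of these values. The first identity then shows that $h$ is differentiable at $\infty$, as a map of $\RP^1$. The same argument with $g_{a,x}(\infty)$ applies to $h^{-1}$, so the derivative is nonzero. In other words, $h(t)/t$ has a finite limit $\kappa\ne0$ as $|t|\to\infty$.

For $t\ne0$, equation \eqref{eq-h} gives
\[\frac{h(t)}t=\left(\frac{\mu_a}{\mu_b}\right)^m\frac{h(\mu_b^{-m}t)}{\mu_b^{-m}t}.\]
Letting $m\to\infty$ shows that $\mu_a=\mu_b$ and $h(t)=\kappa t$. After conjugating $\rho_a$ by a diagonal matrix, we may assume that $h$ is the identity.

\medskip\noindent
(4) \textit{The representations are conjugate.} We now have $f(\Phi_a(x,y)_2)=f(\Phi_b(x,y)_2)$ for all $x\ne z$ and all $y$. Taking $y=x$ shows that the parameter $t$ is the same for $a$ and $b$. So the right-hand side of \eqref{eq-log} is also the same for $a$ and $b$.

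Fix a finite generating set of $\Gamma$. Choose an open arc $I$ that contains a fixed point of each generator and whose closure misses $z$. Choose distinct $y_1,\dots,y_n$ outside $I\cup\{z\}$, and linear forms $\theta_{c,i}$ with kernels $\xi_c^{n-1}(y_i)$. By \eqref{eq-log}, each ratio $\theta_{a,i}(v_a(t))/\theta_{b,i}(v_b(t))$ is a nonzero constant on $I$. For each $c$, the forms $\theta_{c,i}$ are a basis of $(\bbR^n)^*$ by (F3). So there is $A\in\PGL_n(\bbR)$ with $\xi_a^1=A\xi^1_b$ on $I$.

If $\sigma$ is a generator, then $\rho_a(\sigma)A$ and $A\rho_b(\sigma)$ agree at $\xi_b^1(x)$ for all $x$ in the nonempty open set $I\cap\sigma^{-1}I$. Any $n+1$ of these points form a projective frame, by (F2). Hence $\rho_a(\sigma)A=A\rho_b(\sigma)$.
\end{proof}

\section{Bouquet Coupling}\label{s-coupling}

For $c\in\{a,b\}$, put $d_c(p,q)=\delta(\Phi_c(p),\Phi_c(q))$. By Lemma \ref{lem-features}, both metrics induce the topology of $B_n$. Inequalities between length functions are meant on all of $\Gamma-\{e\}$.

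\subsection{Lower Bounds}
We first prove the gap, and then the lower bound of Theorem C. The latter is not needed for Theorem B.

\begin{proposition}\label{prop-gap}
If $\rho_a,\rho_b\in\Hit$ are distinct and $\Phi_{ab}$ is $\alpha$-H\"older, then $\alpha\le1/2$.
\end{proposition}

\begin{proof}
Proposition \ref{prop-rigidity} gives $\alpha(\ell^1_b+\ell^2_b)\le\ell^1_a$. We claim that for $x\ne x'$ in $\dG$,
\[
\delta\big(\xi_a^1(x),\xi_a^1(x')\big)\lesssim
\delta\big(\xi_b^1(x),\xi_b^1(x')\big)^\alpha\,\delta\big(\xi_b^2(x),\xi_b^2(x')\big)^\alpha.
\]
Otherwise the ratio of the two sides tends to infinity along pairs $x_m\ne x_m'$, which we may take to have a common limit. Pass to a subsequence with a zoom $(\gamma_m)$. By Lemma \ref{lem-secant}(1), the ratio is comparable to $\exp\big(\alpha\ell_b^1(\gamma_m)+\alpha\ell_b^2(\gamma_m)-\ell_a^1(\gamma_m)\big)\le1$, a contradiction.

By Corollary \ref{cor-length}, we may parametrize $\dG$ by the arclength of $(\xi_b^1,\xi_b^2)$. In this parameter, the claim says that $\xi_a^1$ is $2\alpha$-H\"older. As $\xi^1_a$ is not constant, $2\alpha\le1$.
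\end{proof}

\begin{proposition}\label{prop-lower}
If $\Phi_{ab}$ is $\alpha$-H\"older, then $\alpha\ell_b^k\le\ell_a^k$ for $1\le k<n$.
\end{proposition}

\begin{proof}
Since $\ell_c^{n-k}(\gamma)=\ell_c^k(\gamma^{-1})$, we may assume $k\le n/2$. Fix $\gamma\ne e$ and $u\ne\gamma^\pm$. Let $p=(\gamma^+,\gamma^-)_k$ and $q=(u,\gamma^-)_k$. If $k=1$, use instead the diagonal points $p=(\gamma^+,\gamma^+)$ and $q=(u,u)$. In a basis adapted to $(\gamma^+,\gamma^-)$,
\[\Phi_c(p)=[e_k],\qquad\Phi_c(\gamma^mq)=[e_k+M^k(\gamma^mu)e_k].\]
The corner of $M^k(u)$ is nonzero by \eqref{eq-corner}. So \eqref{eq-scale} gives $d_c(p,\gamma^mq)\asymp e^{-m\ell^k_c(\gamma)}$. Now let $m\to\infty$ in the H\"older inequality.
\end{proof}

\subsection{Upper Bounds}
Away from the diagonal, the Secant Lemma gives the H\"older estimate directly. Near the diagonal, a zoom reduces to that case.

\begin{proposition}\label{prop-upper}
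Let $\alpha>0$ satisfy $\alpha\ell_b^{\rm H}\le\ell_a^1$ and $\alpha\ell_b^k\le\ell_a^k$ for $1\le k<n$. Then $\Phi_{ab}$ is $\alpha$-H\"older.
\end{proposition}

\begin{proof}
Call a sequence of pairs $p_m\ne q_m$ in $B_n$ \textit{bad} if $d_a(p_m,q_m)/d_b(p_m,q_m)^\alpha\to\infty$. We must show that no sequence is bad. By compactness, a bad sequence has a subsequence along which $p_m$ and $q_m$ converge to a common limit $p$. There are two cases.

\medskip\noindent
(1) \textit{The limit is $p=(x,y)_k$ with $x\ne y$.} Eventually $p_m=(x_m,y_m)_k$ and $q_m=(x_m',y_m')_k$. The intersection of two transverse subspaces depends smoothly on them, so
\[
d_a(p_m,q_m)\lesssim\delta\big(\xi_a^k(x_m),\xi_a^k(x_m')\big)+\delta\big(\xi_a^{n+1-k}(y_m),\xi_a^{n+1-k}(y_m')\big).
\]
Along a subsequence, the same term is always the larger one. We treat the first term; for the second, exchange $(x,k)$ with $(y,n+1-k)$. Then $x_m\ne x_m'$, and we may take a zoom $(\gamma_m)$ on $\{x_m,x_m'\}$. By (F2), the line $\Phi_b(p)$ is not contained in $\xi_b^{k-1}(x)$. The two parts of Lemma \ref{lem-secant} give
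\[d_a(p_m,q_m)\lesssim e^{-\ell_a^k(\gamma_m)}\le e^{-\alpha\ell_b^k(\gamma_m)}\lesssim d_b(p_m,q_m)^\alpha.\]
So the sequence is not bad.

\medskip\noindent
(2) \textit{The limit is $p=(x,x)$.} Let $Y_m$ be the set of coordinates of $p_m$ and $q_m$. These sets shrink to $x$, and each has at least two elements because $p_m\ne q_m$. Take a zoom $(\gamma_m)$ on $(Y_m)$, and put $p_m'=\gamma_m^{-1}p_m$ and $q_m'=\gamma_m^{-1}q_m$.

By Lemmas \ref{lem-zoom}(2) and \ref{lem-features}(1), the points $\Phi_c(p_m')$ and $\Phi_c(q_m')$ stay away from $\xi_c^{n-1}(z)$. So in the affine chart $X_1=1$ of the $m$-th zoom basis for $\rho_c$, they lie in a ball of fixed radius about the origin. On this ball the Euclidean distance is uniformly comparable to $\delta$. In the chart, $\rho_c(\gamma_m)$ is a diagonal contraction whose entries have moduli between $e^{-\ell_c^{\rm H}(\gamma_m)}$ and $e^{-\ell_c^1(\gamma_m)}$. Therefore
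\[
\frac{d_a(p_m,q_m)}{d_b(p_m,q_m)^\alpha}\lesssim
e^{\alpha\ell_b^{\rm H}(\gamma_m)-\ell_a^1(\gamma_m)}\,\frac{d_a(p_m',q_m')}{d_b(p_m',q_m')^\alpha}
\le\frac{d_a(p_m',q_m')}{d_b(p_m',q_m')^\alpha}.
\]
So $(p_m',q_m')$ is also bad, and along a subsequence $p_m'$ and $q_m'$ have a common limit. This limit is off the diagonal, since the diameters of the sets $\gamma_m^{-1}Y_m$ are bounded away from zero. That contradicts case (1).
\end{proof}

\subsection{Completeness}

\begin{proof}[Proof of Theorems A, B and C]
The right-hand side $U$ in Theorem C is finite by (F1). The exponent $\alpha=e^{-U}$ satisfies the hypotheses of Proposition \ref{prop-upper}, so $\Phi_{ab}$ is $e^{-U}$-H\"older and $D_B(\rho_a,\rho_b)\le U<\infty$. Together with Proposition \ref{prop-gap}, this proves Theorem A.

The identity of $\mathcal B_\rho$ has optimal H\"older exponent $1$, so $D_B(\rho,\rho)=0$. The composition of an $\alpha$-H\"older map and a $\beta$-H\"older map is $\alpha\beta$-H\"older, so $D_B$ satisfies the triangle inequality. By Theorem A it is finite and separates points, so it is an asymmetric metric. Proposition \ref{prop-lower} gives the remaining inequality of Theorem C.

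Finally, $D_B^*(\rho_a,\rho_b)=\max(D_B(\rho_a,\rho_b),D_B(\rho_b,\rho_a))$. So $D_B^*$ is a metric in which distinct points are at distance at least $\log2$. Every Cauchy sequence is then eventually constant, which proves Theorem B.
\end{proof}

\end{document}
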